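\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{problem}{Problem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\posslp}{\operatorname{PosSLP}}
\newcommand{\rr}{\operatorname{RealRoot}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\ER}{\exists\R}

\title{On the Black-Box Hardness of PosSLP}
\author{Claude}
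\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
$\posslp$ asks for the sign of an integer given by a straight-line program. Three basic questions about it are open: whether it is $\NP$-hard, whether it lies in the polynomial hierarchy, and whether it accounts for the whole gap between $\NP$ and the existential theory of the reals, in the sense that $\ER=\NP^{\posslp}$. We study programs that may call a subroutine. The subroutine is an integer polynomial of at most exponential degree and bit size, and it is evaluated exactly, even on arguments of exponential length.

For suitable subroutines, we prove that all three questions have negative answers. The problem $\posslp$ is not $\NP$-hard, even when the subroutine is a low-degree extension of a Boolean function. It lies neither in $\PH$ nor in $\PP$. Deciding whether one univariate polynomial has a real root is outside $\PH^{\posslp}$. The radical conjecture, from which B\"urgisser and Jindal (SODA 2024) derived the $\NP$-hardness of $\posslp$, fails in this model as well. These results are oracle separations. They rule out a natural class of proofs, but do not settle the questions for programs without subroutines.
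\end{abstract}

\section{Introduction}

\subsection{Straight-line Programs with Subroutines}

A \emph{straight-line program} (SLP) starts from the constant $1$, and possibly a variable $x$. Each new value is the sum, difference or product of two earlier ones. The degree of the result and the bit size of its coefficients can be exponential in the length of the program. There are two ways to use an SLP without looking inside it: we can insert it into a larger program, or we can evaluate it modulo a number given in binary. Our model keeps exactly these two uses.

A \emph{polynomial oracle} is a sequence $\cO=(F_k)_{k\ge1}$ of polynomials $F_k\in\Z[x_1,\dots,x_k]$ whose degrees and coefficient bit sizes are at most $2^{k^{O(1)}}$. An \emph{$\cO$-SLP} may also contain \emph{calls} $a_i=F_k(a_{j_1},\dots,a_{j_k})$. Such a call contributes $k$ to the length. A Turing machine with access to $\cO$ may ask for $F_k(z)\bmod m$, where $z\in\Z^k$ and $m$ are written in binary.

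\begin{problem}[$\posslp^{\cO}$]
Decide whether the integer computed by a given $\cO$-SLP is positive.
\end{problem}

\begin{problem}[$\rr^{\cO}$]
Decide whether the univariate polynomial computed by a given $\cO$-SLP has a real root.
\end{problem}

For a class $\mathcal C$, we write $\mathcal C^{\cO}$ if the machines have access to $\cO$. We write $\mathcal C^{\posslp^{\cO}}$ if they have access to both $\cO$ and $\posslp^{\cO}$.

An \emph{$\cO$-system} is a conjunction of constraints in real variables, each of one of the forms
\[
y=1,\qquad y=y'+y'',\qquad y=y'y'',\qquad y>0,\qquad y=F_k(y_1,\dots,y_k).
\]
Its size is the number of occurrences of variables. A language is in $\ER^{\cO}$ if there is a nondeterministic polynomial time machine with access to $\cO$ that, exactly on the members of the language, outputs a solvable $\cO$-system on some path. Without an oracle this is the usual class $\ER$. Both answers to a $\posslp^{\cO}$ query can be expressed by systems of linear size. Hence $\ER^{\cO}$ contains $\NP^{\posslp^{\cO}}$. It also contains $\rr^{\cO}$.

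Finally, $\cO$ is an \emph{extension} of a set $A\subseteq\{0,1\}^*$ if each $F_k$ has degree at most two in each variable and agrees on $\{0,1\}^k$ with the characteristic function of $A$.

\subsection{PosSLP and Related Work}

Allender, B\"urgisser, Kjeldgaard-Pedersen and Miltersen \cite{ABKM09} introduced $\posslp$. They proved that $\PT^{\posslp}$ is the Boolean part of constant-free polynomial time over the reals, and placed $\posslp$ in the counting hierarchy. Their upper bound uses only the residues of the given integer and a bound on its size, so it holds relative to every polynomial oracle. Meiburg recently improved the bound.

\begin{thm}[\cite{Mei26}]\label{thm:meiburg}
$\posslp\in\BPP^{\PP}\cap\PT^{\NP^{\PP}}$.
\end{thm}

The class $\ER$ is now also known to lie in the counting hierarchy \cite{Mei26,OAI26}. As noted in \cite{Mei26}, this does not follow from Theorem~\ref{thm:meiburg}, because no inclusion $\ER\subseteq\NP^{\posslp}$ has been established. One might hope to prove this inclusion by guessing a short program that approximates a solution, for instance through a variant of Newton's iteration.

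The main evidence for hardness is conditional. The \emph{radical} $\rad(f)$ of a polynomial $f$ is the product of its distinct irreducible factors. Following \cite{DSS22}, B\"urgisser and Jindal conjectured that an SLP for $f\in\Z[x]$ can be turned, in randomized polynomial time, into one for $\rad(f)$.

\begin{thm}[\cite{BJ24}]
If this conjecture holds and $\posslp\in\BPP$, then $\NP\subseteq\BPP$.
\end{thm}

Their proof starts from the $\NP$-hardness of detecting real roots \cite{Pla84,PS07}. They ask for an unconditional proof.

In the other direction, Hamm, Meijer, Miltzow and Patro \cite{HMMP25} give Boolean oracles relative to which $\NP$ is not in polynomial time over the reals and $\coNP\not\subseteq\ER$. This is the work closest to ours. Separations with sets of real numbers as oracles appear in \cite{Eme94,Gas10,MW25}.

A Boolean oracle, however, is never applied to the long numbers that make $\posslp$ difficult. This has two consequences. First, it is no obstacle to arithmetization, which is how the neighboring problems are proved hard (see Remark~\ref{rem:plaisted}). Second, if $\posslp\in\PT$ and $\ER=\NP$, then real and classical computation remain equal, both deterministically and nondeterministically, relative to every Boolean oracle. So a Boolean oracle cannot separate them unless we also separate them without an oracle.

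Aaronson and Wigderson \cite{AW09} introduced low-degree extension oracles to account for arithmetization. Their lower bounds rest on the fact that a query reveals few bits. This fails here, since one call at a suitable point determines all coefficients of $F_k$.

\subsection{Our Results}

Our first result says that $\posslp$ cannot be proved $\NP$-hard by a reduction that uses an arithmetization of its input circuit only as a subroutine.

\begin{thm}\label{thm:np}
Let $b(n)\le2^n$ be any integer-valued function with $b(n)=n^{\omega(1)}$. There are a set $A$ and an extension $\cO$ of $A$, in which the coefficients of $F_n$ have $b(n)+O(n)$ bits, such that
\[
\NP^A\not\subseteq\BPP^{\posslp^{\cO}}\qquad\text{and}\qquad\coNP^A\not\subseteq\ER^{\cO}.
\]
\end{thm}

These coefficients are far shorter than those an SLP can produce. They are still longer than the polynomial size required of integer extensions in \cite{AW09}. We remove this restriction for \emph{unnested} programs, in which no argument of a call depends on the result of another call.

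\begin{thm}\label{thm:multilinear}
There is a set $A$ with multilinear extension $\cO$ such that some language in $\NP^A$ is not decided by any $\BPP^{\posslp^{\cO}}$ machine whose queries are unnested.
\end{thm}

Next, a single real witness can be stronger than any constant number of Boolean quantifiers over $\posslp$.

\begin{thm}\label{thm:er}
There is a polynomial oracle $\cO$ such that $\rr^{\cO}\notin\PH^{\posslp^{\cO}}\cup\PP^{\posslp^{\cO}}$. In particular, $\NP^{\posslp^{\cO}}\subsetneq\ER^{\cO}$.
\end{thm}

Behind this is a lower bound in terms of the degree (Proposition~\ref{prop:nested}). There are two integer polynomials of degree $d$, only one of which has a real root, such that \emph{every} SLP of length at most $\sqrt{d/2}-2$ returns the same sign with either as its subroutine.

The upper bound of Theorem~\ref{thm:meiburg} also leaves little room for improvement by black-box methods.

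\begin{thm}\label{thm:ph}
There is a polynomial oracle $\cO$ such that $\posslp^{\cO}\notin\PH^{\cO}\cup\PP^{\cO}$.
\end{thm}

Lastly, the radical conjecture fails in this model, even without its constructive part and even for squares.

\begin{thm}\label{thm:rad}
There is a polynomial oracle $\cO$ such that, for infinitely many $n$, some $f\in\Z[x]$ has an $\cO$-SLP of length $O(n)$, while every $\cO$-SLP for a nonzero rational multiple of $\rad(f)$ has length greater than $2^{n-2}$.
\end{thm}

Theorem~\ref{thm:ph} is proved in Section~\ref{sec:prelim}, and Theorems~\ref{thm:np} and~\ref{thm:multilinear} in Section~\ref{sec:np}. Theorems~\ref{thm:er} and~\ref{thm:rad} are proved in Sections~\ref{sec:roots} and~\ref{sec:rad}.

\subsection{Proof Ideas}

Since one call can determine the oracle, we cannot alter the oracle while keeping the answers fixed. We can do so, however, if we allow \emph{real} coefficients. The remaining task is to return to integer coefficients without changing any sign. Our stability lemma does this. If the coefficients are random integers, then any short existential statement that holds after a small real perturbation already holds before it. The existential quantifiers absorb the dependence of later calls on earlier ones.

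\paragraph{Proof idea for Theorem~\ref{thm:np}:}
We add a random polynomial that vanishes on the Boolean cube. Suppose that the machine reports that $A$ has no string of length $n$. As in \cite{AW09}, we can insert almost any string into $A$ and compensate for it at the points that were queried. We need one real and one integer compensation, and we show that both are small. Stability then gives an integer oracle on which the machine makes the same report.

\paragraph{Proof idea for Theorem~\ref{thm:er}:}
We build a polynomial whose roots surround a hidden center $c$ at $d/2$ different scales. Whether it has a real root is decided at the innermost scale. Suppose that all calls so far stay outside some scale. Then we can move $c$ at a somewhat finer scale and keep all answers fixed by slightly changing the coefficients. The next argument does not move with $c$, so by stability it cannot be close to $c$. Thus a program of length $s$ advances by $O(s)$ scales per call, and for $d\approx2s^2$ it never reaches the center.

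\section{Preliminaries}\label{sec:prelim}

\subsection{Records and Diagonalization}

We build all oracles in stages. At the start of a stage, finitely many $F_k$ have been fixed. We take the next machine, clocked by a polynomial, and a large $n$. We set $F_k=0$ for all unfixed $k\ne n$ that the machine can refer to on input $1^n$. We then choose $F_n$ so that the machine fails on this input. Since $n$ is large, the earlier polynomials have degree at most $n$. Below we describe only the choice of $F_n$, and we say that $F_n$ has a property if the resulting oracle has it.

A \emph{record} is a pair $(\Sigma,C)$, where $\Sigma$ is an $\cO$-system and $C$ is a list of congruences $F_k(z)\equiv a\pmod m$. Its size is the size of $\Sigma$ plus the bit length of $C$. An oracle \emph{satisfies} the record if $\Sigma$ is solvable and all congruences hold. Up to renaming variables, there are $2^{O(s\log s)}$ records of size at most $s$. The same bound holds for programs of length at most $s$.

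Consider a run of a polynomial time machine with access to $\cO$ and $\posslp^{\cO}$, with its coins fixed. Its queries and answers form a record of polynomial size. Every oracle that satisfies this record produces the same run.

\subsection{Stability under Sparse Perturbations}

We use the following consequence of \cite{BPR05}. For $\ell\ge1$ real polynomials of degree at most $\Delta\ge1$ in $k$ variables, the realizations of all sign conditions together have at most
\begin{equation}\label{eq:bpr}
(10\ell\Delta)^k
\end{equation}
connected components. We also use a basic fact from linear programming.

\begin{lem}\label{lem:sparse}
If $q$ real linear equations have a solution $h$, then they have a solution with at most $q$ nonzero entries and $\ell_1$-norm at most $\|h\|_1$.\qed
\end{lem}

A set $S\subseteq\R^M$ has \emph{format} $(t,\Delta)$ if $S=\{r\mid\exists y\in\R^t\;\Phi(r,y)\}$, where $\Phi$ is a conjunction of at most $t$ conditions $P=0$ or $P>0$ with $\deg P\le\Delta$. Fix a box of integer points whose $i$th side consists of $R_i$ consecutive integers. Fix also $\eta$ with $\eta R_i\ge1$ for all $i$. A vector $h\in\R^M$ is \emph{small} if it has at most $t$ nonzero entries and $|h_i|\le\eta R_i$ for all $i$. A point $r$ is \emph{stable} for $S$ if
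\[
r+h\in S\ \text{ for some small }h\quad\Longrightarrow\quad r\in S .
\]
The next lemma is in the spirit of Vitushkin's covering bounds \cite{YC04} and of their analogues in smoothed analysis \cite{EHM20}. It matters here that $M$, which will be exponential, does not appear in the exponent.

\begin{lem}[Stability]\label{lem:stable}
Let $S$ have format $(t,\Delta)$. A uniformly random point of the box fails to be stable for $S$ with probability at most $\eta\,(30Mt\Delta)^{3t}$.
\end{lem}

\begin{proof}
Fix coordinates $i_1,\dots,i_t$ that contain the support of $h$. There are at most $M^t$ choices. Let $S_j$ be the set of those $r$ for which $r+h\in S$ for some small $h$ supported on $i_1,\dots,i_j$. Thus $S_0=S$. If stability fails for this support, then $r\in S_j\setminus S_{j-1}$ for some $j$.

Put $i=i_j$ and fix all coordinates of $r$ other than $r_i$. The intersection of $S_{j-1}$ with the resulting line is the projection of a set defined by at most $3t$ polynomials in at most $2t$ variables. By \eqref{eq:bpr}, it is a union of at most $\beta=(30t\Delta)^{2t}$ intervals. If $r\in S_j\setminus S_{j-1}$, then $r_i$ lies outside this union but within distance $\eta R_i$ of it. At most $2\beta(\eta R_i+1)\le4\beta\eta R_i$ integers have this property. The total probability is therefore at most $M^t\cdot t\cdot4\beta\eta$.
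\end{proof}

\subsection{Integers Given by Residues}

We recall two results on bounded independence. Braverman \cite{Bra10} proved that $k$-wise independent bits $\epsilon$-fool circuits of constant depth and size $S$, for some $k=(\log(S/\epsilon))^{O(1)}$. Alon, Goldreich and Mansour \cite{AGM03} proved that if every $k$ out of $N$ random bits are $\epsilon$-close to uniform, then the joint distribution is $O(N^k\epsilon)$-close to a $k$-wise independent one.

\begin{lem}\label{lem:residues}
Fix a $\PH$ or $\PP$ machine with polynomial time bound $t=t(n)\ge n$. On input $1^n$ it may ask for residues of an unknown integer $X$, and it may use any other oracle that does not depend on $X$. Let $I_0$ and $I_1$ be intervals that each contain at least $K=2^{2^{n/2}}$ integers. If $n$ is large, the machine cannot accept all $X\in I_1$ and reject all $X\in I_0$.
\end{lem}

\begin{proof}
Let $X$ be uniform in $I_0$ or in $I_1$. Each residue class modulo $m$ then has probability within $1/K$ of $1/m$.

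Consider a $\PP$ machine and fix its $t$ coins. There are at most $2^t$ sequences of answers, so the accepted $X$ form a disjoint union of at most $2^t$ residue classes. Hence the average numbers of accepting coin sequences over $I_0$ and over $I_1$ differ by at most $2^{2t+1}/K<1$. If the machine were correct, they would differ by at least $1$.

Now consider a $\PH$ machine. For each prime $p\le2^t$, let $Q_p$ be the largest power of $p$ not exceeding $2^t$. Every queried modulus divides $\prod_pQ_p$. By the standard translation \cite{FSS84}, acceptance is computed by a circuit of constant depth and size $2^{t^{O(1)}}$ whose inputs are the predicates $X\equiv a\pmod{Q_p}$.

We encode the residue modulo $Q_p$ by a block of $2^t$ numbers with $\lceil\log_2Q_p\rceil$ bits each. A block decodes to its first entry that is less than $Q_p$, or to $0$ if there is none. Decoding has constant depth and size $2^{O(t)}$. A uniform block decodes to a residue that is $2^{-2^t}$-close to uniform. Given $X$, choose the blocks independently and uniformly among those that decode to the residues of $X$.

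This gives $N\le2^{3t}$ bits. Any $k$ of them lie in at most $k$ blocks, and the corresponding moduli are coprime with product at most $2^{tk}$. So these bits are within $2^{tk}/K+k2^{-2^t}$ of uniform. Take $k=t^{O(1)}$ as in Braverman's theorem with $\epsilon=1/4$. By \cite{AGM03}, all $N$ bits are $o(1)$-close to $k$-wise independent. For both intervals, the acceptance probability of the circuit is thus within $1/4+o(1)$ of its acceptance probability on uniform bits. The two probabilities cannot be $0$ and $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ph}]
Let $F_n$ be the constant $2^{2^{n+1}}+X$, where $1\le|X|\le2^{2^n}$. The language $\{1^n\mid F_n>2^{2^{n+1}}\}$ reduces to $\posslp^{\cO}$. Apply Lemma~\ref{lem:residues} to the positive and the negative values of $X$.
\end{proof}

Because of the large summand, floating point approximations of $F_n$ with polynomially many bits would not help the machine either.

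\section{Black-Box $\NP$-hardness of PosSLP}\label{sec:np}

We first check that Theorem~\ref{thm:np} does not hold for the trivial reason that subroutines are useless to reductions.

\begin{remark}\label{rem:plaisted}
Let $\cO$ be any extension of $A$. The method of \cite{Pla84,PS07} reduces the language
\[
L=\{1^n\mid A\cap\{0,1\}^n\ne\emptyset\}
\]
to $\rr^{\cO}$. Let $p_1,\dots,p_n$ be the first $n$ odd primes, let $m$ be their product, and let $T_k$ denote the $k$th Chebychev polynomial. With the right sign, the polynomial $g_i=\pm T_m/(p_iT_{m/p_i})$ takes the value $1$ at the root $\cos(j\pi/2m)$ of $T_m$ if $p_i\mid j$, and the value $0$ otherwise. Hence $T_m^2+(1-F_n(g_1,\dots,g_n))^2$ has a real root if and only if $1^n\in L$. The denominators can be cleared by interpolating $\tau\mapsto F_n(\tau mg_1,\dots,\tau mg_n)$ from $2n+1$ integer values of $\tau$. We now show that, for a suitable extension, the same language does not reduce to $\posslp^{\cO}$.
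\end{remark}

Put $e_0(x)=1-x$, $e_1(x)=x$ and $e_2(x)=x(x-1)$. For $\alpha\in\{0,1,2\}^n$, put $e_\alpha=\prod_ie_{\alpha_i}(x_i)$. If $w\in\{0,1\}^n$, then $e_w$ is the multilinear indicator of $w$. If $\alpha$ lies in $\cN=\{0,1,2\}^n\setminus\{0,1\}^n$, then $e_\alpha$ vanishes on $\{0,1\}^n$. For $r\in\R^{\cN}$ we write
\[
G_r=\sum_{\alpha\in\cN}r_\alpha e_\alpha .
\]
Let $R=2^{b(n)}$. We will choose $F_n=G_r$ or $F_n=e_w+G_r$, with $r\in\{1,\dots,R\}^{\cN}$. In the first case $1^n\notin L$, and in the second case $1^n\in L$. The coefficients have $b(n)+O(n)$ bits. Throughout, $s=s(n)$ is a polynomial bound on the size of the records of the given machine.

The device of multiplying by $e_w$ in the next lemma is from \cite{AW09}.

\begin{lem}\label{lem:hide}
Let $q\le s$.
\begin{enumerate}
\item Let $z_1,\dots,z_q\in\R^n$. For all but $s$ strings $w\in\{0,1\}^n$, there is $h\in\R^{\cN}$ with $\|h\|_1\le(s+1)2^n$ such that $e_w+G_h$ vanishes at every $z_j$.
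\item Let $z_1,\dots,z_q\in\Z^n$, and let $m_1,\dots,m_q$ be moduli with product at most $2^s$. For all but $s$ strings $w$, there is $v\in\Z^{\cN}$ with $\|v\|_1\le(s2^s+1)2^n$ such that $(e_w+G_v)(z_j)\equiv0\pmod{m_j}$ for every $j$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $e_0^2=e_0+e_2$, $e_1^2=e_1+e_2$ and $e_0e_1=-e_2$. Hence $e_w^2-e_w$, and $e_ue_w$ for Boolean $u\ne w$, are of the form $G_g$ with $g$ integral and $\|g\|_1\le2^n$.

1. Consider the vectors $(e_u(z_j))_j\in\R^q$ for $u\in\{0,1\}^n$. Choose among them a basis of their span with maximal volume, indexed by a set $U$ with $|U|\le s$. Let $w\notin U$. By Cramer's rule there are $c_u$ with $|c_u|\le1$ such that $p=e_w-\sum_{u\in U}c_ue_u$ vanishes at every $z_j$. The product $pe_w$ has the required form $e_w+G_h$.

2. View the same vectors in the group $\prod_j\Z/m_j\Z$, which has order at most $2^s$. A strictly increasing chain of subgroups has at most $s$ steps. So the vectors indexed by some set $U$ with $|U|\le s$ generate all the others. Proceed as before, with integers $0\le c_u<2^s$.
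\end{proof}

For each list $C$ of congruences of bit length at most $s$, apply part 2 to the congruences that involve $F_n$. For each $w$, fix a resulting vector $v(C,w)$. If $w$ is one of the exceptions, put $v(C,w)=0$.

For a system $\Sigma$ of size at most $s$ and a string $w$, let
\[
S(\Sigma,w)=\{r\in\R^{\cN}\mid\Sigma\text{ is solvable when }F_n=e_w+G_r\}.
\]
This set has format $(s,2n+1)$. Put $\rho=2^{n+2s+2}$ and $\eta=\rho/R$. Call $r$ \emph{good} if, for all $C$ and $w$, the point $r+v(C,w)$ lies in $\{1,\dots,R\}^{\cN}$ and is stable for all the sets $S(\Sigma,w)$.

\begin{lem}\label{lem:good}
A uniformly random $r\in\{1,\dots,R\}^{\cN}$ is good with probability $1-o(1)$.
\end{lem}

\begin{proof}
A fixed shift $v(C,w)$ moves $r$ out of the box with probability at most $\rho/R$. By Lemma~\ref{lem:stable} with $M\le3^n$, it moves $r$ to a point of the box that is not stable for a fixed set with probability at most $2^{O(s(n+\log s))}/R$. There are $2^{n+O(s\log s)}$ triples $(\Sigma,C,w)$. Since $b(n)$ is superpolynomial, the union bound tends to $0$.
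\end{proof}

\begin{prop}\label{prop:transfer}
Let $r$ be good, and suppose that $F_n=G_r$ satisfies a record $(\Sigma,C)$ of size at most $s$. Then, for all but $2s$ strings $w$, so does $F_n=e_w+G_{r+v(C,w)}$.
\end{prop}

\begin{proof}
Fix a solution of $\Sigma$, and let $z_1,\dots,z_q$ be the points at which it evaluates $F_n$. Exclude the exceptions from both parts of Lemma~\ref{lem:hide}. For a remaining $w$, let $h$ be given by part 1, and put $v=v(C,w)$ and $r'=r+v$.

The polynomials $e_w+G_{r'}$ and $G_r$ differ by $e_w+G_v$, so the congruences still hold. The polynomial $e_w+G_{r'}+G_{h-v}$ has exactly the same values as $G_r$ at the $z_j$, and $\|h-v\|_1\le\rho$. By Lemma~\ref{lem:sparse}, we can replace $h-v$ by a small vector $g$ without changing these values. The fixed solution then shows that $r'+g\in S(\Sigma,w)$. Since $r'$ is stable, $r'\in S(\Sigma,w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
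Clearly $L\in\NP^A$. We alternate between two kinds of stages.

Suppose that a nondeterministic machine is meant to place the complement of $L$ in $\ER^{\cO}$. Take a good $r$. If the machine does not accept $1^n$ for $F_n=G_r$, choose this polynomial. Otherwise an accepting path, together with the system it outputs, gives a record satisfied by $G_r$. As $2s<2^n$, Proposition~\ref{prop:transfer} provides a polynomial $e_w+G_{r'}$ satisfying the same record. With this choice, the machine accepts although $1^n\in L$.

Now suppose that a probabilistic machine is meant to place $L$ in $\BPP^{\posslp^{\cO}}$. Fix its coins, and let $r$ and $w$ be uniformly random. Let $\pi_0$ be the probability that it rejects with $G_r$, and $\pi_1$ the probability that it rejects with $e_w+G_r$. Let $C(r)$ be the list of congruences in its run with $G_r$.

Consider the pairs $(r,w)$ for which $r$ is good, the machine rejects with $G_r$, and $w$ is not an exception in Proposition~\ref{prop:transfer}. They have density at least $\pi_0-o(1)$. Map such a pair to $(r',w)$, where $r'=r+v(C(r),w)$. The run with $e_w+G_{r'}$ is the same as the run with $G_r$. In particular it rejects. It also determines $C(r)$, and hence $r$, so the map is injective. Therefore $\pi_1\ge\pi_0-o(1)$, uniformly in the coins.

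If the machine had error at most $1/3$ for all our choices of $F_n$, averaging over the coins would give $1/3\ge2/3-o(1)$. So it fails for some choice.
\end{proof}

The proof shows that $b=O(s(n+\log s))$ suffices. Thus, for each fixed polynomial time bound, coefficients of polynomial length are enough.

\subsection{The Multilinear Extension}

We use the reduction to communication complexity from \cite{AW09}, and the link between VC dimension and product distributions from \cite{KNR99}. We need two known facts. A family of sets of VC dimension $v\ge1$ has, under any distribution, a $\delta$-cover of size $(1/\delta)^{O(v)}$ for $\delta\le1/2$ \cite{Hau95}. Moreover, there are a constant $\epsilon>0$ and a product distribution under which every deterministic protocol with error at most $\epsilon$ for the disjointness of two subsets of an $N$-element set uses $\Omega(\sqrt N)$ bits \cite{BFS86}.

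\begin{proof}[Proof of Theorem~\ref{thm:multilinear}]
Alice holds $P\subseteq\{0,1\}^{n-1}$ and Bob holds $Q\subseteq\{0,1\}^{n-1}$. Let
\[
F_n=\sum_{u\in P}e_{0u}+\sum_{u\in Q}e_{1u},
\]
and let the language contain $1^n$ if $P\cap Q\ne\emptyset$. Suppose that a machine has error at most $1/3$ for all $P$ and $Q$. We amplify it and then fix its coins, so that it has error at most $\epsilon/2$ under the distribution of \cite{BFS86}. Let $s=n^{O(1)}$ bound its running time.

The players simulate a modular query with $O(s)$ bits. In an unnested program, both players know the arguments of all calls. So its result is $T(\alpha(P),\beta(Q))$, where $T$ is a known polynomial of degree at most $2^s$, and $\alpha(P),\beta(Q)\in\R^s$ list the values of the two sums at these arguments. If the sets
\[
\{P\mid T(\alpha(P),\beta)>0\},\qquad\beta\in\R^s,
\]
shatter $v$ inputs, then $2^v\le(10v2^s)^s$ by \eqref{eq:bpr}. Hence their VC dimension is $O(s^2)$.

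Conditioned on the communication so far, $P$ and $Q$ are still independent. Put $\delta=\epsilon/(2s)$, and take a $\delta$-cover of the family under the conditional distribution of $P$. Bob names a member of the cover that is $\delta$-close to his own set. Alice announces whether $P$ belongs to it. This answers the query with error at most $\delta$, using $O(s^2\log s)$ bits.

Altogether we obtain a protocol with error at most $\epsilon$ and $O(s^3\log s)$ bits. For $N=2^{n-1}$ and large $n$, this is impossible.
\end{proof}

\section{Hardness of Detecting Real Roots}\label{sec:roots}

The main work is in the following proposition. In it, programs may also call the other polynomials of the oracle, which are fixed and have degree at most $d$.

\begin{prop}\label{prop:nested}
Let $s$ be large and let $d=2(s+2)^2$. There are a polynomial $f\in\Z[x]$ of degree $d$ and an integer $H\ge2^d$, where $H$ and the coefficients of $f$ have $O(d^3)$ bits, with the following properties.
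\begin{enumerate}
\item The polynomial $f+X$ has no real root if $X\ge0$, and it has a real root if $X\le-3H$.
\item For every SLP of length at most $s$ that computes an integer using the subroutine $f+X$, the sign of the result is the same for all $X$ with $|X|\le4H$.
\end{enumerate}
\end{prop}

Put $\lambda=2^d$. We define radii and weights by
\[
\varrho_k=\lambda^{\lfloor k/2\rfloor}\quad(0\le k<d),\qquad
\mu_k=\varrho_k\varrho_{k+1}\cdots\varrho_{d-1}\quad(0\le k\le d),
\]
so that $\mu_d=1$. Put $H=\lambda\mu_0$. For $c\in\R$ and $r\in\R^{d+1}$, let
\[
f_{c,r}(x)=\sum_{k=0}^dr_k\mu_k(x-c)^k .
\]
We will choose $(c,r)$ among the integer points with
\begin{equation}\label{eq:box}
0<c\le\lambda^d,\qquad2\lambda<r_k\le3\lambda\ \text{ for even }k,\qquad0<r_k\le\lambda\ \text{ for odd }k .
\end{equation}
The coefficients of $f_{c,r}$ then have $O(d^3)$ bits.

The next lemma says that distant evaluations do not locate the center. We prove it in Section~\ref{sec:technical}. Put $B=28d^34^s$.

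\begin{lem}\label{lem:move}
Let $(c,r)$ satisfy \eqref{eq:box}, and let $a\ge1$ be an integer with $2a+s\le d$. Let $|\delta|\le2\lambda^{a-1}$ and $|X|\le4H$. Suppose that $q\le s$ real points $z_j$ satisfy $|z_j-c|\ge\lambda^{a+s+1}$. Then there is $h\in\R^{d+1}$, with at most $s$ nonzero entries and $\|h\|_1\le B$, such that
\[
f_{c+\delta,\,r+h}(z_j)=f_{c,r}(z_j)+X\qquad\text{for all }j .
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:nested}]
1. This part holds for every point of \eqref{eq:box}. Write $y=x-c$. Since $\mu_{2j+1}^2=\mu_{2j}\mu_{2j+2}$, we have
\[
\mu_{2j+1}|y|^{2j+1}\le\tfrac12\big(\mu_{2j}y^{2j}+\mu_{2j+2}y^{2j+2}\big).
\]
Hence $f_{c,r}(x)\ge\sum_j(r_{2j}-\lambda)\mu_{2j}y^{2j}>0$. On the other hand, $f_{c,r}(c)=r_0\mu_0\le3H$, and the leading coefficient is positive. So $f_{c,r}+X$ has a real root if $X\le-3H$.

2. For $1\le i\le s+1$, put
\[
a_i=(s+2)(s+2-i),\qquad\theta_i=\lambda^{a_i-1}.
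\]
Then $a_i\ge1$ and $2a_i+s\le d$. Moreover,
\begin{equation}\label{eq:theta}
\theta_j\ge\lambda^{a_i+s+1}\qquad\text{for }j<i .
\end{equation}
For each program $\Gamma$ of length at most $s$, we consider the following conditions on real parameters $(c,r)$. They refer to the run of $\Gamma$ with subroutine $f_{c,r}$, and $z$ denotes the argument of its $i$th call to this subroutine:
\begin{itemize}
\item $(z-c)^2<\theta_i^2$, for each $i$;
\item $(z-c)^2>\theta_i^2$, for each $i$;
\item the result has sign $\sigma$, for each $\sigma\in\{-,0,+\}$.
\end{itemize}
Using one auxiliary variable for each value computed by $\Gamma$, each condition defines a set of format $(s+2,d+1)$. There are $2^{O(s\log s)}$ such sets. Apply Lemma~\ref{lem:stable} to the box \eqref{eq:box} with $\eta=B/\lambda$. The probability that a random point fails to be stable for one of the sets is at most $2^{O(s\log s)}/\lambda<1$. Fix a point $(c,r)$ that is stable for all of them, and put $f=f_{c,r}$. Note that every perturbation $(\delta,h)$ occurring in Lemma~\ref{lem:move} is small.

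Fix $\Gamma$ and $X$ with $|X|\le4H$. Let $z_1,\dots,z_q$ be the arguments of the calls in the run of $\Gamma$ with $f+X$. We claim that
\[
|z_i-c|\ge\theta_i\qquad\text{for all }i .
\]
Suppose that $i$ is the first index for which this fails. By \eqref{eq:theta}, Lemma~\ref{lem:move} applies to $z_1,\dots,z_{i-1}$ with $a=a_i$. We use it twice, with $\delta=0$ and with $\delta=2\theta_i$. In both cases, the run with $f_{c+\delta,r+h}$ receives the same first $i-1$ answers as the run with $f+X$. So its $i$th argument is again $z_i$.

For $\delta=0$, this argument is at distance less than $\theta_i$ from the center. For $\delta=2\theta_i$, it is at distance greater than $\theta_i$ from the center $c+\delta$. By stability, $(c,r)$ itself satisfies both $(z-c)^2<\theta_i^2$ and $(z-c)^2>\theta_i^2$. This contradiction proves the claim.

We can therefore apply Lemma~\ref{lem:move} to all of $z_1,\dots,z_q$, with $a=a_{q+1}$ and $\delta=0$. The run with $f_{c,r+h}$ is then identical to the run with $f+X$. By stability, its result has the same sign as the result of the run with $f$.
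\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:er}]
The language of those $1^n$ for which $F_n(x,\dots,x)$ has a real root reduces to $\rr^{\cO}$. Consider a $\PH$ or $\PP$ machine with access to $\cO$ and $\posslp^{\cO}$. For large $n$, put $s=2^{\lfloor n/3\rfloor}$, so that $2^{n/2}\le d\le2^n$. Take $f$ and $H$ from Proposition~\ref{prop:nested}, and let $F_n=f(x_1)+X$, where $X$ is an integer in
\[
I_0=[0,H]\qquad\text{or}\qquad I_1=[-4H,-3H].
\]
The string $1^n$ is in the language exactly when $X\in I_1$.

All $\posslp^{\cO}$ queries have length at most $s$, so their answers do not depend on $X$. The answer to a query modulo $m$ depends on $X$ only through $X\bmod m$. Both intervals contain at least $2^{2^{n/2}}$ integers. By Lemma~\ref{lem:residues}, the machine fails for some $X$.
\end{proof}

\subsection{Proof of the Technical Lemma}\label{sec:technical}

\begin{proof}[Proof of Lemma~\ref{lem:move}]
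Put $u=x-c-\delta$, $u_j=z_j-c-\delta$ and $K=2a$. Write
\[
f_{c,r}(x)+X-f_{c+\delta,r}(x)=\sum_{k<d}E_ku^k=:E(u).
\]
We need $h$ such that $\sum_kh_k\mu_ku^k$ agrees with $E$ at the $u_j$. Apart from an additional summand $X$ in $E_0$, we have
\[
E_k=\sum_{i=1}^{d-k}r_{k+i}\,\mu_{k+i}\binom{k+i}{i}\delta^i .
\]
We will use the bounds $r_{k+i}\le3\lambda$ and $\binom{k+i}{i}\le d^i$, together with
\begin{equation}\label{eq:geom}
3\lambda\sum_{i\ge1}\Big(\frac{d|\delta|}{\lambda^a}\Big)^i\le3\lambda\cdot\frac{4d}{\lambda}=12d .
\end{equation}

\emph{The terms of degree at least $K$.} For $k\ge K$ we have $\varrho_k\ge\lambda^a$, and so $\mu_{k+i}\le\mu_k\lambda^{-ai}$. By \eqref{eq:geom},
\begin{equation}\label{eq:high}
|E_k|\le12d\,\mu_k\qquad(k\ge K).
\end{equation}
These terms can be kept as they are.

\emph{The terms of degree less than $K$.} The ratio of consecutive terms of the sequence $\mu_l\lambda^{al}$ is $\lambda^{a-\lfloor l/2\rfloor}$. So this sequence is maximal at $l=K$, which means that $\mu_l\le\mu_K\lambda^{a(K-l)}$ for all $l$. Since $\mu_0=\mu_1$, this also gives $|X|\le4\lambda\mu_1\le4\mu_K\lambda^{aK}$. By \eqref{eq:geom},
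\begin{equation}\label{eq:low}
|E_{K-i}|\le16d\,\mu_K\lambda^{ai}\qquad(1\le i\le K).
\end{equation}
These terms may be large compared with their own weights. We therefore replace them by terms of degree $K,\dots,K+q-1$ that take the same values at the $u_j$.

Put $\varrho=\lambda^{a+s}$. The hypotheses give $|u_j|\ge2\varrho$. Let $W(u)=\prod_j(1-u/u_j)$, and let $V_i$ be the Taylor polynomial of $1/W$ at $0$ of order $i-1$. Then
\[
Q_i(u)=u^{-i}\big(1-W(u)V_i(u)\big)
\]
is a real polynomial of degree less than $q$, and $Q_i(u_j)=u_j^{-i}$. On the complex circle $|u|=\varrho$ we have
\[
|W|\le(3/2)^q,\qquad|V_i|\le\prod_j\big(1-\varrho/|u_j|\big)^{-1}\le2^q .
\]
By Cauchy's estimate, the coefficient of $u^l$ in $Q_i$ has absolute value at most $4^s\varrho^{-i-l}$.

The polynomial
\[
P(u)=u^K\sum_{i=1}^KE_{K-i}\,Q_i(u)
\]
agrees with $\sum_{k<K}E_ku^k$ at every $u_j$. Its degree is less than $K+s\le d$. For $0\le l<q$, it follows from \eqref{eq:low} and $\lambda^a\le\varrho$ that its coefficient of $u^{K+l}$ has absolute value at most
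\[
16d\,K\,4^s\mu_K\varrho^{-l}\le16d^24^s\mu_{K+l}.
\]
The last inequality holds because $\varrho_K,\dots,\varrho_{K+l-1}\le\varrho$.

Define $h$ by $\sum_kh_k\mu_ku^k=P(u)+\sum_{k\ge K}E_ku^k$. It satisfies the $q$ required linear equations. By \eqref{eq:high} and the last estimate, $\|h\|_1\le12d^2+16sd^24^s\le B$. Lemma~\ref{lem:sparse} now gives a solution with at most $s$ nonzero entries.
\end{proof}

\section{Complexity of Radicals}\label{sec:rad}

A subroutine for $g^2$ does not help to compute $g$, because it hides the relative sign of any two values of $g$.

\begin{proof}[Proof of Theorem~\ref{thm:rad}]
Put $D=2^n$ and $s=2^{n-2}$. We choose $F_n=g(x_1)^2$ for a polynomial $g$ of degree $D$. At this stage we also fix $F_k=0$ for all other unfixed $k\le s$. The polynomial $f=g^2$ has an $\cO$-SLP of length $O(n)$.

Let $\Gamma$ be a program of length at most $s$, and let $\Gamma_g(x)$ be its result. The values $\Gamma_g(0)$ and $\Gamma_g(1)$ are polynomials of degree at most $(2D+2)^s$ in the coefficients of $g$. Call $\Gamma$ \emph{relevant} if the first of these polynomials is nonzero. We claim that for relevant $\Gamma$, the polynomial
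\[
\Psi_\Gamma(g)=\Gamma_g(0)\,g(1)-\Gamma_g(1)\,g(0)
\]
is nonzero as well.

Take a real $g$ with $\Gamma_g(0)g(1)\ne0$. The runs of $\Gamma$ at $x=0$ and $x=1$ call the subroutine at no more than $2s$ points. Since $2s+2\le D+1$, there is $\tilde g$ of degree at most $D$ with $\tilde g(1)=-g(1)$ that agrees with $g$ at $0$ and at all of these points other than $1$. Replacing $g$ by $\tilde g$ changes neither run. Hence $\Psi_\Gamma(g)-\Psi_\Gamma(\tilde g)=2\Gamma_g(0)g(1)\ne0$, which proves the claim.

Multiply $g(0)$, the discriminant of $g$, and the $\Psi_\Gamma$ for all relevant $\Gamma$. The product is a nonzero polynomial of degree $2^{O(nD)}$. For large $n$, it therefore does not vanish at some $g$ with coefficients in $\{1,\dots,2^{D^2}\}$. This $g$ is square free, so $\rad(f)$ is a rational multiple of $g$. If some $\Gamma$ of length at most $s$ computed a nonzero multiple of $g$, then $\Gamma$ would be relevant and $\Psi_\Gamma(g)$ would vanish. This contradicts the choice of $g$.
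\end{proof}

\begin{remark}
The constructions for Theorems~\ref{thm:np}, \ref{thm:er}, \ref{thm:ph} and~\ref{thm:rad} can be interleaved. They then give a single polynomial oracle for which all of their separations hold, with $\NP^{\cO}$ and $\coNP^{\cO}$ in place of $\NP^A$ and $\coNP^A$.
\end{remark}

\section{Conclusion and Open Questions}

We have shown that a proof which remains valid in the presence of polynomial subroutines cannot establish any of the following: the $\NP$-hardness of $\posslp$, its membership in $\PH$ or $\PP$, the equality $\ER=\NP^{\posslp}$, or the radical conjecture. For programs without subroutines, our results decide none of these statements.

We close with three questions.
\begin{enumerate}
\item Does Theorem~\ref{thm:multilinear} hold for nested calls? Our stability argument needs coefficient ranges larger than the degree of the computation, so it does not apply to the multilinear extension. By Theorems~\ref{thm:np} and~\ref{thm:multilinear}, a black-box proof of $\NP$-hardness would have to exploit short coefficients and use nested calls.

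\item The oracle in Theorem~\ref{thm:er} has exponential degree. Can $\ER$ be separated from $\NP^{\posslp}$ by an oracle of polynomial degree?

\item The polynomials in Proposition~\ref{prop:nested} have exponentially many independent coefficients. Can a short SLP produce clusters of roots whose centers are equally hard to approximate? An answer in either direction would bear on whether $\ER=\NP^{\posslp}$.
\end{enumerate}

\end{document}
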